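\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mg}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\M}{\overline{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aloc}{\alpha_{\mathrm{loc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
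\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Plane curve singularities and the local log MMP for $\M_g$]{Plane curve singularities and\\ the local log minimal model program for $\M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper, Fedorchuk and Smyth used the characters of a $\GG_m$-action to predict the value of $\alpha$ at which a curve singularity enters the log canonical models $\M_g(\alpha)$. We prove the local form of this prediction for all the plane singularities they consider, including every singularity $x^p=y^q$: stable reduction over the versal deformation space has effective discrepancy with respect to $K+\alpha\delta$ if and only if $\alpha$ is at most the predicted value. The proof rests on a formula for the invariants of an arbitrary smoothing in terms of an admissible cover. We deduce sharp slope inequalities on the varieties of stable limits. We also show that the prediction fails for monomial space curves: some have predicted value close to $3/8$, yet lie in the stable base locus of $K+\alpha\delta$ for every $\alpha\in[0,1]$.
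\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hassett--Keel program seeks to reach the canonical model of $\M_g$ by describing the varieties
\[
\M_g(\alpha)=\Proj\bigoplus_{d\ge0}\HH^0\bigl(\Mg g,\lfloor d(K_{\Mg g}+\alpha\delta)\rfloor\bigr)
\]
as moduli spaces of increasingly singular curves. This has been carried out for $\alpha>2/3-\epsilon$ in arbitrary genus \cite{HH,AFSW}, and for all $\alpha$ in genus at most four (see \cite{ADLW}). The guide to the rest of the program is the paper of Alper, Fedorchuk and Smyth \cite{AFS}. It attaches to a Gorenstein singularity $f$ with $\GG_m$-action the number $\alpha(f)=2-13\chi_\lambda/\chi_\delta$, built from two characters, and predicts that $f$ first appears at $\alpha=\alpha(f)$.

The arguments of \cite{AFS} produce an obstruction: they explain why $f$ should not appear when $\alpha>\alpha(f)$. Such obstructions have since been studied systematically by Chen and Yu \cite{CY} and by Tasin and Viviani \cite{TV}. But the characters only see the weighted homogeneous smoothings of $f$. Every other smoothing, with its own stable limit, gives an obstruction too. Can one of these keep $f$ out beyond the predicted value?

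To make the question precise, let $S$ be a versal deformation space of a singular curve $C$, and let $\beta\colon\Gamma\to S$ and $h\colon\Gamma\to\M_g$ be the projections from the normalized graph of $S\dashrightarrow\M_g$. Write
\begin{equation}\label{E:discrepancy}
h^*(K+\alpha\delta)=\beta^*(K+\alpha\delta)+E_\alpha ,
\end{equation}
with $E_\alpha$ exceptional over $S$. We call $C$ \emph{$\alpha$-minimal} if $E_\alpha$ is effective over a neighborhood of $[C]$. In this case the relative section ring of $h^*(K+\alpha\delta)$ is that of $K+\alpha\delta$ on $S$, so the local log canonical model is the deformation space itself. A curve that is not $\alpha$-minimal lies in the stable base locus of $K+\alpha\delta$. In the other direction, any compactification of $\cM_g$ by $\alpha$-minimal curves has the same log canonical ring as $\Mg g$ (Lemma \ref{L:basic}).

\begin{mainthm}
Let $f$ be a plane curve singularity, other than a node, which is of type ADE, or has equation $x^p=y^q$, or more generally is of toric type in the sense of Definition \ref{D:toric}. Let $C$ be a complete curve with ample dualizing sheaf and no dangling branch, whose only non-nodal singularity is $f$. Then
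\[
C\text{ is $\alpha$-minimal}\quad\Longleftrightarrow\quad \alpha\le\alpha(f).
\]
\end{mainthm}

This covers every plane singularity in \cite[Table 1]{AFS}, in every genus and for the whole range of $\alpha$. For ADE singularities, an explicit resolution of $S\dashrightarrow\M_g$ was constructed by Casalaina-Martin and Laza \cite{CML}, and a modular one in types A and D by Fedorchuk \cite{Fe}; the discrepancies can be computed from their work. Beyond the simple singularities we know of no such resolution. Hassett \cite{Ha} describes the limits of the weighted homogeneous smoothings, but neither the full set of stable limits of $x^p=y^q$ nor the singularities to which it deforms are known in general. Our proof needs neither.

We draw three further conclusions. First, at $\alpha=0$, every plane singularity of multiplicity at most $6$ passes the local test, none of multiplicity at least $14$ does, and we find exactly which $x^p=y^q$ pass (Corollary \ref{C:canonical}). Second, the slopes computed in \cite{AFS} on particular families of stable limits are the largest possible on Hassett's variety of tails, among families with smooth general member (Theorem \ref{T:slopes}). Third, planarity is essential. The prediction of \cite{AFS} is false for some monomial unibranch complete intersections (Proposition \ref{P:space}).

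To prove the Main Theorem, we project an arbitrary smoothing to a line and pass to an admissible cover \cite{HM}. Each node of the base then carries a symmetric matrix, which records the rates at which the sheets approach each other. We show that the discrepancy is a sum over these nodes of a quadratic function of the matrix, corrected by terms depending on the local monodromy (Proposition \ref{P:formula}). The quadratic part is positive semidefinite on matrices whose entries add up to zero. This lets us replace each matrix by its block averages, and those are controlled by the Riemann--Hurwitz formula.

For double covers, this kind of bookkeeping goes back to Cornalba and Harris \cite{CH}, and trees of roots are familiar from cluster pictures \cite{DDMM}. We compute intersection numbers as energies on the dual graph, as in \cite{Zh}. Our inequalities can be read as Durfee-type bounds for the geometric genus of the total space of a smoothing. For the particular smoothing $f=t$, bounds of this kind were studied by Eriksson and Freixas i Montplet \cite{EF}.

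Two limitations should be stated. The Main Theorem is local on the stack of curves: we do not construct global sections of $K+\alpha\delta$ that are nonzero at $[C]$, and so we do not construct $\M_g(\alpha)$ as a moduli space. Also, one family of weighted homogeneous plane singularities, described after Definition \ref{D:toric}, is not of toric type. Apart from the singularities $D_n$, we obtain only bounds for it.

\subsection{Notation}
We work over $\CC$, and $\alpha\le1$ is a rational number. Let $\cU_g$, for $g\ge2$, be the stack of complete connected reduced local complete intersection curves of arithmetic genus $g$ with ample dualizing sheaf. We use the following standard facts (see \cite[\S1]{CML} and \cite{Lo}). The stack $\cU_g$ is smooth, and the singularities of a curve can be deformed independently. The singular curves form a reduced divisor $\delta$, and the complement of $\Mg g$ has codimension at least two.

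Consequently, Mumford's relation $\kappa=12\lambda-\delta$ holds on $\cU_g$, where $\kappa$ is the Deligne pairing $\langle\omega,\omega\rangle$. The class $K+\alpha\delta$ extends to $\cU_g$ as
\begin{equation}\label{E:D}
D_\alpha=13\lambda-(2-\alpha)\delta=\tfrac1{12}\bigl(13\kappa-(11-12\alpha)\delta\bigr),
\end{equation}
and sections of multiples of $D_\alpha$ extend uniquely from $\Mg g$ to $\cU_g$. We consider stable base loci inside $\cU_g$.

A \emph{smoothing} is a deformation over $\CC[[t]]$ with smooth generic fiber. We freely make base changes $t\mapsto t^k$; these multiply all our numerical invariants by $k$. A node with local equation $uu'=t^k$ has \emph{thickness} $k$. A curve $C$ has a \emph{dangling branch} if some component of its normalization is rational and has exactly one point over the singular locus of $C$.

\section{Local $\alpha$-values of curve singularities}\label{S:local}

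Let $X$ be a family in $\cU_g$ over $\CC[[t]]$ with stable generic fiber, and let $X^{\mathrm{st}}$ be its stable reduction. If $\cL$ is a line bundle on $\cU_g$, a generator of $\cL|_X$ is a rational section of $\cL|_{X^{\mathrm{st}}}$. We denote its order of vanishing by $\ord_\cL(X)$, extend linearly to $\QQ$-line bundles, and write $\ord_\alpha$ for $\ord_{D_\alpha}$. This is the order of the divisor $E_\alpha$ of \eqref{E:discrepancy} along $X$.

\begin{lem}\label{L:basic}
\begin{enumerate}
\item The $\alpha$-minimal curves form an open substack of $\cU_g$. A curve $C$ is $\alpha$-minimal if and only if $\ord_\alpha(X)\ge0$ for all smoothings $X$ of $C$. The inequality then also holds for deformations with stable generic fiber.
\item A curve that is not $\alpha$-minimal lies in the stable base locus of $D_\alpha$.
\item Let $\cM\subset\cU_g$ be an open substack of $\alpha$-minimal curves in which every smooth curve over $\CC((t))$ has a limit after base change. Then $\HH^0(\cM,dD_\alpha)=\HH^0(\Mg g,dD_\alpha)$ for all sufficiently divisible $d\ge 0$.
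\end{enumerate}
\end{lem}

\begin{proof}
The curves that are not $\alpha$-minimal form the image of the negative part of $E_\alpha$ under the proper map $\beta$, and this image is closed. Choose a smooth alteration $W\to\Gamma$ that carries a stable family and on which the preimage of $\delta\subset S$ has simple normal crossings. The pullback of $E_\alpha$ is supported over the non-stable curves, and every family $X$ as above lifts to $W$ after base change. So $\ord_\alpha(X)\ge0$ if $C$ is $\alpha$-minimal. Otherwise, a negative component passes through a point of $W$ over $[C]$. An arc through this point that is highly tangent to that component and transverse to the others gives a smoothing with $\ord_\alpha<0$. This proves (1).

A global section of $dD_\alpha$ that is nonzero at $[C]$ is a generator on every smoothing $X$ of $C$ and is regular on $X^{\mathrm{st}}$. This proves (2).

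In (3), a section on $\Mg g$ extends to $\cU_g$. Conversely, a section on $\cM$ has non-negative order along every smoothing of a stable curve, so it has no poles on $\Mg g$.
\end{proof}

\subsection{Invariants of a smoothing}
Let $f\in\CC[[x,y]]$ define a reduced singular germ, and let $F\in\CC[[x,y,t]]$ be a smoothing of it, with total space $X_F$. The contribution of $F$ to the degree of the discriminant is
\[
\Delta(F)=\dim_\CC\CC[[x,y,t]]/(F,F_x,F_y);
\]
see \cite[Chapter 4]{Lo}. After base change, there is a proper birational map $\pi\colon Y\to X_F$, an isomorphism away from the closed point, such that $Y$ is normal and its special fiber $Y_0$ is reduced and nodal. Write $K_Y=\pi^*K_{X_F}-Z$ with $Z$ exceptional.

Call a node of $Y_0$ \emph{inessential} if it separates a complete subcurve of arithmetic genus zero from the rest of $Y_0$. Let $\Theta$ be the total thickness of all nodes of $Y_0$, and $\Theta'$ that of the inessential nodes. We set
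\begin{equation}\label{E:kappa-delta}
\kappa(F)=-Z^2-\Theta',\qquad \delta(F)=\Delta(F)-\Theta+\Theta'.
\end{equation}
Contracting a rational tail attached with thickness $k$ lowers each of $-Z^2$, $\Theta$ and $\Theta'$ by $k$. Contracting a rational bridge changes none of them. Hence $\kappa(F)$ and $\delta(F)$ can be computed on the unique model with $K_Y$ relatively ample, where $\Theta'=0$. In particular they do not depend on $Y$, and $\kappa(F)\ge0$. Both vanish if $f$ is a node.

\begin{lem}\label{L:localization}
Let $C\in\cU_g$ have planar singularities, and let $X$ be a smoothing of $C$ with local equations $F_1,\dots,F_k$ at the singular points. Then
\[
12\ord_\alpha(X)\ \ge\ \sum_i\bigl((11-12\alpha)\,\delta(F_i)-13\,\kappa(F_i)\bigr),
\]
with equality if $C$ has no dangling branch.
\end{lem}

\begin{proof}
Replace each singular point by its model with $K_Y$ relatively ample. The result is a nodal family. We obtain $X^{\mathrm{st}}$ from it by contracting rational tails, of total thickness $L\ge0$, and rational bridges. There are no rational tails if $C$ has no dangling branch. Thus $\ord_\kappa(X)=L-\sum\kappa(F_i)$ and $\ord_\delta(X)=-L-\sum\delta(F_i)$. By \eqref{E:D}, the two sides differ by $(24-12\alpha)L$.
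\end{proof}

\begin{definition}
The \emph{local $\alpha$-value} of $f$ is
\[
\aloc(f)=\sup\{\alpha\le1:\ 13\,\kappa(F)\le(11-12\alpha)\,\delta(F)\text{ for all smoothings $F$ of }f\}.
\]
\end{definition}

We will see in Theorem \ref{T:inequality}, whose proof does not use the next corollary, that $\delta(F)\ge0$. So the inequality in the definition holds for all $\alpha\le\aloc(f)$.

\begin{cor}\label{C:criterion}
A curve $C\in\cU_g$ with planar singularities is $\alpha$-minimal if $\alpha\le\aloc(f)$ for all its singularities $f$. The converse holds if $C$ has no dangling branch. If $f$ deforms to $f'$, then $\aloc(f)\le\aloc(f')$.
\end{cor}

\begin{proof}
The first claim follows from Lemma \ref{L:localization}. If a smoothing $F$ of one singularity violates the inequality, use $F(x,y,t^k)$ with $k\gg0$ at that point and fixed smoothings at the others. For the last claim, apply the openness in Lemma \ref{L:basic} to an integral curve of geometric genus at least two whose only singularity is $f$.
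\end{proof}

\subsection{The characters as invariants of one smoothing}
Recall that the characters of a singularity with $\GG_m$-action are defined in \cite[\S2]{AFS} by completing its branches to rational curves and attaching these nodally to a fixed smooth curve.

\begin{example}\label{E:characters}
Give $x$ and $y$ coprime positive weights $l$ and $m$. Let $f_0$ be a reduced weighted homogeneous polynomial of degree $d$ with Milnor number $\mu\ge2$, and let $f$ be $f_0$ plus terms of higher weight. Let $w_i$ be the weight of a uniformizer on the $i$-th branch of $f_0$. It is $m$ for a branch $x=0$, it is $l$ for a branch $y=0$, and it is $1$ otherwise.

Take $F=f-t^d$. The blow-up with weights $(l,m,1)$ has as exceptional curve the smooth completion $E$ of $\{f_0=1\}$, attached at nodes of thickness $w_i$ (compare \cite{Ha}). We have $Z=(d-l-m)E$, $-E^2=\sum1/w_i=d/lm$, and $\Delta(F)=d\mu$. Therefore
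\begin{equation}\label{E:characters}
\kappa(F)=\frac{d(d-l-m)^2}{lm},\qquad\delta(F)=d\mu-\sum w_i .
\end{equation}

These are the characters $\chi_\kappa$ and $\chi_\delta$ of $f_0$. Indeed, $\chi_\delta$ is the weighted degree $d\mu$ of the discriminant minus the weights of the attaching nodes \cite[\S4.2]{AFS}. The differentials of nonzero weight are spanned by the forms $x^{i-1}y^{j-1}dy/(f_0)_x$ with $i,j\ge1$ and $il+jm<d$, so
\[
\chi_\lambda=\sum(d-il-jm)=\#\{(i,j,k)\in\mathbb Z_{>0}^3:\ il+jm+k\le d\}.
\]
This is the geometric genus of the surface singularity $f_0=t^d$ \cite{MT}, which is its contribution to $-\ord_\lambda$. Mumford's relation now gives $12\chi_\lambda=\kappa(F)+\delta(F)$, and so $\chi_\kappa=\kappa(F)$. Writing $\alpha(f)$ for $\alpha(f_0)$, we conclude that
\begin{equation}\label{E:easy}
\aloc(f)\le\alpha(f)=\frac1{12}\Bigl(11-13\,\frac{\chi_\kappa}{\chi_\delta}\Bigr).
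\end{equation}
\end{example}

\subsection{The main inequality}

\begin{definition}\label{D:toric}
A plane curve singularity other than a node is of \emph{toric type} if in some coordinates
\[
f=x^\iota\prod_{k=1}^b(x^m-c_ky^l)+(\text{terms of higher weight}),
\]
where $m\le l$ are coprime, $\iota\in\{0,1\}$, $b\ge1$, and the $c_k$ are distinct and nonzero.
\end{definition}

This class contains, nodes aside, all singularities $x^p=y^q$ and all ordinary multiple points, as well as $E_7$. The remaining weighted homogeneous plane singularities are those with $m<l$ and an additional factor $y$, such as $D_n$ for $n\ge5$.

For any non-nodal plane singularity of multiplicity $p$ and Milnor number $\mu$, we put
\begin{equation}\label{E:parameters}
T=\mu+p-1,\qquad a=\frac{T}{p(p-1)},\qquad z=(p-1)a-1=\frac{\mu-1}{p},
\end{equation}
so that $z>0$, and $a\ge1$ because $\mu\ge(p-1)^2$. We also put
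\[
\tau(s)=\frac{a+1}{z}+\frac{a-s}{z^2}.
\]
If $f$ is of toric type, then $p=bm+\iota$, $d=pl$ and $a=l/m$. Setting $\bar\eps=(b/m+\iota)/p$, we can rewrite \eqref{E:characters} as
\begin{equation}\label{E:tau}
\chi_\kappa=mpz^2,\qquad\chi_\delta=\bigl(1+\tau(\bar\eps)\bigr)\chi_\kappa .
\end{equation}

\begin{thm}\label{T:inequality}
Let $F$ be any smoothing of a non-nodal plane curve singularity $f$.
\begin{enumerate}
\item We have $\delta(F)\ge(1+\tau(1))\,\kappa(F)$.
\item If $f$ is of toric type or of type $D_n$, then $\delta(F)\ge(\chi_\delta/\chi_\kappa)\,\kappa(F)$. Hence $\aloc(f)=\alpha(f)$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{S:intersection} and \ref{S:comparison}. The Main Theorem follows from part (2) and Corollary \ref{C:criterion}.

\section{Consequences for the log MMP for $\M_g$}\label{S:consequences}

Theorem \ref{T:inequality} and \eqref{E:characters} give, for $2\le p\le q$ and $q\ge3$,
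\begin{equation}\label{E:pq}
\aloc(x^p-y^q)=\frac{11}{12}-\frac{13}{12}\cdot\frac{(pq-p-q)^2}{pq(p-1)(q-1)-\gcd(p,q)^2}.
\end{equation}

\begin{cor}\label{C:canonical}
A non-nodal plane curve singularity $f$ of multiplicity $p$ satisfies
\[
\frac{13-2p}{12p}<\aloc(f)\le\frac{13-p}{6p}.
\]
Thus $\aloc(f)>0$ if $p\le6$, and $\aloc(f)<0$ if $p\ge14$. The singularities $x^p=y^q$ with $p\le q$ and $\aloc\ge0$ are exactly those in Table \ref{T:canonical}.
\end{cor}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$p$ & $\le6$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$ & $13$\\
\hline
$q$ & any & $\le103$ & $\le38$ & $\le25$ & $\le19$ & $\le17$ & $\le15$ & $13$\\
\hline
\end{tabular}
\medskip
\caption{Singularities $x^p=y^q$ that pass the local test for the canonical model}\label{T:canonical}
\end{table}

\begin{proof}
The lower bound follows from $\tau(1)\ge(a+1)/z>1/(p-1)$. If $p\ge3$, then $f$ deforms to an ordinary $p$-fold point, whose local $\alpha$-value is $(13-p)/6p$. If $p=2$, then $f$ deforms to a cusp. This gives the upper bound. Since $x^p-y^{q+1}$ deforms to $x^p-y^q$, the value \eqref{E:pq} is non-increasing in $q$. The table follows by evaluating it at the listed $q$ and at $q+1$.
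\end{proof}

Since the stacks in the Hassett--Keel program should be open in the stack of all curves, a singularity cannot appear before its deformations do. Theorem \ref{T:inequality} and Corollary \ref{C:criterion} show that the predicted values of the singularities in the Main Theorem respect every such adjacency. For space curves this fails.

\begin{prop}\label{P:space}
For odd $M\ge157$, consider the monomial unibranch Gorenstein singularity $\CC[[s^{26},s^{28},s^M]]$. Its $\alpha$-value in the sense of \cite{AFS} tends to $3/8$ as $M\to\infty$. However, every curve in $\cU_g$ with this singularity lies in the stable base locus of $K+\alpha\delta$ for all $\alpha\in[0,1]$.
\end{prop}

\begin{proof}
The semigroup $H=\langle13,14\rangle$ has $78$ gaps and contains all integers from $156$ on. Write $M=13i+14j$ with $i,j\ge0$. The semigroup of our singularity is $2H\sqcup(M+2H)$, and the singularity is the complete intersection
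\[
x^{13}=y^{14},\qquad w^2=x^jy^i .
\]
It has $k=(M-1)/2+156$ gaps, whose sum is $\Sigma=M^2/4+O(M)$. By \cite[Table 1]{AFS}, its $\alpha$-value is
\[
\frac{11\Sigma-2(2k-1)^2}{12\Sigma-(2k-1)^2},
\]
which tends to $3/8$.

The deformation $w^2=x^jy^i+c$ has two singular points of type $x^{13}=y^{14}$. So a curve $C$ with our singularity is a limit of curves whose only singularity is $x^{13}=y^{14}$. These are integral of geometric genus $g-78>0$, so they have no dangling branch. By Table \ref{T:canonical}, they are not $\alpha$-minimal for any $\alpha\ge0$. Now apply Lemma \ref{L:basic}(1) and (2).
\end{proof}

\section{Intersection theory computations}\label{S:intersection}

In this section, $F$ is an arbitrary smoothing of a non-nodal plane singularity $f$ of multiplicity $p$. We choose coordinates in which $f(x,0)$ has order $p$; the coordinates of Definition \ref{D:toric} have this property. By Weierstrass preparation, we may take $F$ to be a monic polynomial of degree $p$ in $x$. Then $X_F$ is finite over $R=\Spec\CC[[y,t]]$. By Teissier's lemma \cite{Te}, the discriminant of $f$ with respect to $x$ has order $T=\mu+p-1$ in $y$.

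\subsection{The admissible cover}
After base change, the branch locus of $X_F\to R$ is a union of sections $y=y_k(t)$. Blow up the origin of $R$, and then smooth points of the special fiber, until these sections are disjoint. Make a further base change of order $N=p!$, and call the resulting surface $R'$.

The special fiber of $R'$ is a tree, which we root at its one non-complete component. Each node $\xi$ has thickness $N$ and joins a \emph{parent} component to a \emph{child}. The root carries a single node $\xi_0$. Each component has a coordinate $u=(y-y_0(t))/t^\rho$, where $\rho=0$ on the root and $\rho$ increases by $N$ from parent to child.

Let $Y$ be the normalization of $R'$ in the function field of $X_F$. Near a node $\xi$, write $R'$ as $uu'=t^N$, with $u$ a coordinate on the parent. By Abhyankar's lemma, the roots $x_1,\dots,x_p$ of $F$ lie in the regular local ring $\CC[[u^{1/N},u'^{1/N}]]$. We call them the \emph{sheets} at $\xi$. The monodromy around $u=0$ permutes them, and each cycle of length $e$ gives a node of $Y_0$ of thickness $N/e$. Similarly, near a branch section $u=0$, the surface $Y$ is a disjoint union of covers $\sigma^e=u$. Thus $Y\to R'$ is an admissible cover, and $Y\to X_F$ is a model on which we can compute \eqref{E:kappa-delta}.

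Near $\xi$, the discriminant of $F$ is a unit times a monomial. Hence so are its factors:
\[
x_i-x_j=(\text{unit})\cdot t^{\,b_{ij}}u^{\,a_{ij}}\qquad(i\ne j).
\]
We obtain a symmetric rational matrix $A_\xi=(a_{ij})$, whose diagonal we set equal to zero. Its entries may be negative. The order of $x_i-x_j$ along the components of the special fiber increases by $Na_{ij}$ from parent to child. We put
\[
z_i=\sum_ja_{ij}-1,\qquad\eps_\xi=\sum_{\text{cycles}}\frac1e,\qquad\eps'_\xi=\sum_{\text{inessential cycles}}\frac1e,
\]
where a cycle is inessential if the corresponding node of $Y_0$ is.

At $\xi_0$, the sheets restrict to the Puiseux roots of $f$, and $a_{ij}$ is the order in $y$ of their difference. If $f$ is of toric type, then $a_{ij}=a$ for all $i\ne j$. There are $b$ cycles of length $m$ and $\iota$ further cycles of length one, so $\eps_{\xi_0}=p\bar\eps$.

We also need the surface $Y^{(2)}$, the normalization of $R'$ in the generically \'etale cover of $R$ that parameterizes ordered pairs of distinct roots of $F$. It may be disconnected. It has the same local description as $Y$, with ordered pairs of sheets in place of sheets. It has two maps to $Y$, and it carries the function $x-x'$, the difference of the two roots.

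\begin{lem}\label{L:ramification}
Let $P\subset Y$ be a ramification section of index $e_P$, and let $Z(P)$ be the coefficient in $Z$ of the component that it meets. Then $P$ has multiplicity $e_P-1$ in the divisor of $F_x$, and there is an integer $\nu_P$ with the following properties.
\begin{enumerate}
\item $\ord_t(F_y|_P)=Z(P)+\nu_P$.
\item The horizontal part of the divisor of $x-x'$ on $Y^{(2)}$ is reduced. It consists of $e_P-1$ sections over $(P,P)$ for each $P$, and these meet components along which $x-x'$ has order $\nu_P$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $dy/F_x$ generates the relative dualizing sheaf of $X_F$, and $Y\to R'$ is \'etale at the generic points of $Y_0$. So the coefficient of a component $E$ in $Z$ is
\begin{equation}\label{E:Z}
Z(E)=\ord_E(F_x)-\rho(E).
\end{equation}
Let $E$ be the component meeting $P$, and write $e=e_P$. Near $P$ we have
\[
y=y_k(t)+t^\rho\sigma^e,\qquad x=c_0(t)+c_1(t)\sigma+\cdots.
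\]
The generic fiber is smooth, so $c_1\ne0$, and $F_x$ vanishes along $P$ to the same order $e-1$ as $dy$. Put $\nu_P=\ord_tc_1$.

All differences of roots are units times monomials in $t$ and a root of $\sigma$. Hence $F_x$ is a unit times $t^{\ord_E(F_x)}\sigma^{e-1}$. Evaluating $F_y=-F_x\,dx/dy$ at $\sigma=0$ gives (1).

For each $e$-th root of unity $\zeta\ne1$, the difference $x(\sigma)-x(\zeta\sigma)$ is a unit times $t^{\nu_P}\sigma$. These $e-1$ differences account for all the vanishing of $F_x$ along $P$, and $F_x$ has no other horizontal zeros than the ramification sections. This gives (2).
\end{proof}

\subsection{Computing $\kappa(F)$ and $\delta(F)$}

\begin{prop}\label{P:formula}
Summing over the nodes $\xi$ of $R'$, we have
\begin{align*}
\kappa(F)&=N\sum_\xi\Bigl(\sum_iz_i^2-\eps'_\xi\Bigr),\\
\delta(F)-\kappa(F)&=N\sum_\xi\Bigl(\sum_iz_i+\sum_{i,j}a_{ij}^2-\eps_\xi+2\eps'_\xi\Bigr).
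\end{align*}
\end{prop}

\begin{proof}
Let $\Phi$ and $\Psi$ be divisors supported on the complete components of a nodal special fiber. Then
\begin{equation}\label{E:energy}
-\Phi\cdot\Psi=\sum_{\text{nodes}}\frac{(\text{jump of }\Phi)(\text{jump of }\Psi)}{\text{thickness}},
\end{equation}
where a jump is the difference between the coefficients on the two sides of the node. If the jumps at a cycle of length $e$ are $N\phi$ and $N\psi$, that node contributes $Ne\phi\psi$. This is $N\phi\psi$ for each sheet in the cycle.

Since $F_x(x_i)=\prod_{j\ne i}(x_i-x_j)$, the order of $F_x$ jumps by $N(z_i+1)$ on the $i$-th sheet. By \eqref{E:Z}, $Z$ jumps by $Nz_i$. Therefore
\[
-Z^2=N\sum_\xi\sum_iz_i^2,\qquad\Theta=N\sum_\xi\eps_\xi,\qquad\Theta'=N\sum_\xi\eps'_\xi .
\]

It remains to find $\Delta(F)$. Since $f$ is reduced, $F_x$ vanishes on no branch of $f$, so its divisor on $X_F$ is $\sum(e_P-1)P$. Lemma \ref{L:ramification} gives
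\[
\Delta(F)=\sum_P(e_P-1)Z(P)+\sum_P(e_P-1)\nu_P .
\]
The principal divisor of $F_x$ on $Y$ has zero intersection with $Z$. By \eqref{E:energy}, this says that the first sum equals $N\sum_\xi\sum_iz_i(z_i+1)$. The vertical part of the divisor of $x-x'$ on $Y^{(2)}$ is supported on complete components, so it has zero intersection with the whole divisor. This says that the second sum equals $N\sum_\xi\sum_{i,j}a_{ij}^2$. Now substitute in \eqref{E:kappa-delta}.
\end{proof}

\subsection{Two partitions of the sheets}
A node $\xi$ divides the complete components of the special fiber of $R'$ into two subtrees. The \emph{inner} subtree consists of the child at $\xi$ and its descendants. The \emph{outer} subtree consists of the others; it is empty if $\xi=\xi_0$.

Fix one of the two, and let $\Gamma_1,\Gamma_2,\dots$ be the connected components of its preimage in $Y_0$. They partition the sheets at $\xi$ into blocks $I_k$. Let $n_k=|I_k|$ be the degree of $\Gamma_k$ over the subtree, $g_k$ its arithmetic genus, and $s_k$ its number of points over $\xi$. Let $B_k=\sum(e_P-1)$, summed over the sections $P$ that meet $\Gamma_k$. In the outer case, let $r_k$ be the number of points of $\Gamma_k$ over $\xi_0$.

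We say that a matrix has \emph{block sums} $B_k$ if its entries add up to $B_k$ on $I_k\times I_k$, and to zero on $I_k\times I_{k'}$ for $k\ne k'$. Let $J$ be the matrix with zeros on the diagonal and ones elsewhere.

\begin{lem}\label{L:blocks}
\begin{enumerate}
\item For the inner partition, $B_k=n_k+s_k+2g_k-2$, and $A_\xi$ has block sums $B_k$.
\item For the outer partition, $B_k=r_k+s_k+2g_k-2$. If $f$ is of toric type, then $aJ-A_\xi$ has block sums $B_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The expressions for $B_k$ are the Riemann--Hurwitz formula. Let $\Gamma_{kk'}$ be the part of the special fiber of $Y^{(2)}$ that maps to $\Gamma_k$ under the first projection and to $\Gamma_{k'}$ under the second. It is a complete curve, and a union of connected components of the preimage of the subtree. Intersect it with the principal divisor of $x-x'$.

By Lemma \ref{L:ramification}, the horizontal part contributes $B_k$ if $k=k'$, and zero otherwise. The vertical part contributes only at the nodes where $\Gamma_{kk'}$ meets the rest of the fiber. In the inner case, these lie over $\xi$ and contribute $-\sum_{I_k\times I_{k'}}a_{ij}$. In the outer case, the nodes over $\xi$ contribute $\sum_{I_k\times I_{k'}}a_{ij}$, and those over $\xi_0$ contribute $-a$ for each ordered pair of distinct sheets.
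\end{proof}

We write $B_\xi=\sum_{i,j}a_{ij}$. By the lemma, this is the total ramification over the inner subtree. Hence $0\le B_\xi\le T$, and the total ramification over the outer subtree is $T-B_\xi$.

\section{Character theory vs stable reduction}\label{S:comparison}

We keep the notation of Section \ref{S:intersection}, and fix a number $\tau$ with
\begin{equation}\label{E:range}
\tau>0,\qquad\tau(p-2)\le2 .
\end{equation}
On symmetric $p\times p$ matrices with zero diagonal, define the quadratic form
\[
q(A)=\sum_{i,j}a_{ij}^2-\tau\sum_i\Bigl(\sum_ja_{ij}\Bigr)^2 .
\]
Proposition \ref{P:formula} says that $\delta(F)-(1+\tau)\kappa(F)=N\sum_\xi Q_\xi$, where
\begin{equation}\label{E:Q}
Q_\xi=q(A_\xi)+(1+2\tau)B_\xi-(1+\tau)p-\eps_\xi+(2+\tau)\eps'_\xi .
\end{equation}
We will show that every $Q_\xi$ is non-negative when $\tau=\tau(1)$, and also when $f$ is of toric type and $\tau=\tau(\bar\eps)$.

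\subsection{Averaging}
Put $c_1=0$, and $c_n=\frac\tau n-\frac1{n(n-1)}$ for $n\ge2$. For $3\le n\le p$, condition \eqref{E:range} gives
\begin{equation}\label{E:monotone}
c_n-c_{n-1}=\frac1{n(n-1)}\Bigl(\frac2{n-2}-\tau\Bigr)\ge0 .
\end{equation}

\begin{lem}\label{L:average}
If $A$ has block sums $B_k$ for a partition with blocks of sizes $n_k$, then $q(A)\ge-\sum_kc_{n_k}B_k^2$.
\end{lem}

\begin{proof}
Let $A^0$ be the matrix whose off-diagonal entries are $B_k/(n_k(n_k-1))$ on $I_k\times I_k$, and zero elsewhere. Then $q(A^0)=-\sum c_{n_k}B_k^2$. All block sums of $A'=A-A^0$ vanish, so $A'$ is $q$-orthogonal to $A^0$. It suffices to show that $q(A')\ge0$.

Let $v_i$ be the row sums of $A'$. Since $\sum v_i=0$, we have $\sum_{i\ne j}(v_i+v_j)^2=2(p-2)\sum v_i^2$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_iv_i^2\Bigr)^2=\Bigl(\frac12\sum_{i\ne j}a'_{ij}(v_i+v_j)\Bigr)^2\le\frac{p-2}2\,\sum_{i,j}(a'_{ij})^2\,\sum_iv_i^2 .
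\]
Now \eqref{E:range} gives $q(A')\ge0$.
\end{proof}

We also use a consequence of the convexity of $1/e$. If $e_1,\dots,e_s$ are positive integers with sum $n$, then
\begin{equation}\label{E:cycles}
\sum_i\frac1{e_i}\le s-1+\frac1{n-s+1}.
\end{equation}
The right-hand side increases with $s$. Finally, set
\[
G_n(B)=(1+2\tau)B-(1+\tau)n-c_nB^2 .
\]
For $n\ge2$, this equals $(B-n)+\frac{B^2}{n(n-1)}-\frac{\tau(B-n)^2}{n}$. From \eqref{E:parameters} we find that
\begin{equation}\label{E:GT}
G_p(T)=ps\qquad\text{when }\tau=\tau(s).
\end{equation}

\subsection{The inner estimate}

\begin{lem}\label{L:inner}
Suppose that $G_p(B^*)\ge p$ for some $B^*\ge B_\xi$. Then $Q_\xi\ge0$.
\end{lem}

\begin{proof}
Use the inner partition, and let $\eps_k$ and $\eps_k'$ be the parts of $\eps_\xi$ and $\eps'_\xi$ that come from $I_k$. By Lemmas \ref{L:blocks} and \ref{L:average},
\[
Q_\xi\ge\sum_k\bigl(G_{n_k}(B_k)-\eps_k+(2+\tau)\eps'_k\bigr).
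\]
We show that each term is non-negative, dropping the index $k$. Note that $B=n+s+2g-2\ge n-1$, and that $B=0$ if $n=1$.

\emph{Case $B=n-1$.} Here $s=1$ and $g=0$, so the cycle is inessential and $\eps=\eps'=1/n$. Since $G_n(n-1)=-(1+\tau)/n$, the term is zero.

\emph{Case $B=n+j$ with $0\le j\le n-2$.} Since $\tau j\le2$, we have
\[
G_n(B)\ge j+\frac{(n+j)^2}{n(n-1)}-\frac{2j}n=j+1+\frac{j^2+2j+n}{n(n-1)}\ge j+1+\frac1{n-j-1}.
\]
The last step is equivalent to $j\bigl((j+2)(n-j-1)-n\bigr)\ge0$. It holds because $j+2$ and $n-j-1$ are positive integers with sum $n+1$. As $s\le j+2$, inequality \eqref{E:cycles} gives $G_n(B)\ge\eps$. Taking $j=n-2$ in the displayed inequality also shows that $G_n(2n-2)\ge n$.

\emph{Case $B>2n-2$.} By \eqref{E:monotone}, we have $G_n(B^*)-n\ge G_p(B^*)-p\ge0$. So $G_n\ge n$ at both ends of the interval $[2n-2,B^*]$, which contains $B$. On this interval $G_n$ is concave if $c_n\ge0$, and increasing if $c_n\le0$. Hence $G_n(B)\ge n\ge\eps$.
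\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inequality}(1)]
Since $2z-(p-2)(a+1)=p(a-1)$, the condition $\tau(s)(p-2)\le2$ is equivalent to
\begin{equation}\label{E:range2}
(p-2)(a-s)\le p(a-1)z .
\end{equation}
This holds for $s=1$, because $z\ge p-2$. So $\tau=\tau(1)$ satisfies \eqref{E:range}. By \eqref{E:GT}, Lemma \ref{L:inner} applies to every node with $B^*=T$.
\end{proof}

\subsection{The outer estimate}
When $f$ has singular branches, the inner estimate misses the nodes with $B_\xi$ close to $T$. At these nodes we compare $A_\xi$ with the matrix of $f$ itself.

\begin{proof}[Proof of Theorem \ref{T:inequality}(2) for $f$ of toric type]
By \eqref{E:tau} and \eqref{E:easy}, it suffices to show that $Q_\xi\ge0$ for $\tau=\tau(\bar\eps)$. If $m=1$, then $\bar\eps=1$ and this has just been proved. Assume that $m\ge2$, and put
\[
\gamma=a-\bar\eps,\qquad\eta=2\gamma/z .
\]
We have $a\ge1+1/m$, and $\bar\eps\le1/m$ because $\iota\le b$. Hence $\gamma\ge1$. Also $p(a-1)\ge1$ and $(p-2)a\le z$, so \eqref{E:range2} holds for $s=\bar\eps$. Thus $\tau$ satisfies \eqref{E:range}.

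Since $2\tau z-2a-1=1+\eta$, expanding about $T$ and using \eqref{E:GT} gives
\begin{equation}\label{E:expand}
G_p(T-X)=p\bar\eps+(1+\eta)X-c_pX^2,\qquad pc_p=\frac p{(p-1)z}+\frac\gamma{z^2}>0 .
\end{equation}

\emph{Step 1: for $p\ge3$, we have}
\begin{equation}\label{E:eta}
\eta\ge pc_p\qquad\text{and}\qquad\eta\ge\tau\Bigl(1-\frac1m\Bigr).
\end{equation}
The first inequality reads $\gamma(2-1/z)\ge p/(p-1)$. This is clear if $z\ge2$. The only other case is $p=3$ and $a=4/3$, where $z=5/3$ and the left side is $77/45>3/2$.

For the second, note that
\[
z\tau=\gamma+1+\bar\eps+\frac\gamma z\le\gamma\Bigl(2+\frac1m+\frac1z\Bigr).
\]
So it suffices to check that $1/m+1/z\le2/(m-1)$, that is, $z\ge m(m-1)/(m+1)$. For $m=2$ this follows from $z\ge5/3$. For $m\ge3$ it follows from $z\ge(m-1)(1+1/m)-1=m-1-1/m$.

\emph{Step 2: nodes with $B_\xi$ far from $T$.} Put $X=T-B_\xi$. If $p\ge3$, then \eqref{E:expand} and \eqref{E:eta} give $G_p(T-p)\ge p$. So Lemma \ref{L:inner} shows that $Q_\xi\ge0$ when $X\ge p$.

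If $p=2$, then $\bar\eps=1/4$, $\gamma=z+3/4$ and $z\ge1/2$. We find $G_2(T-1)=\frac72-\frac3{8z^2}\ge2$, so $Q_\xi\ge0$ when $X\ge1$.

\emph{Step 3: the remaining nodes.} We may now assume that $X<p$, and that $X=0$ if $p=2$. At the root, $Q_{\xi_0}\ge G_p(T)-p\bar\eps=0$. For $\xi\ne\xi_0$, write $A_\xi=aJ-A'$. The entries of $A'$ add up to $X$, so
\[
q(A_\xi)=q(aJ)+2a\bigl(\tau(p-1)-1\bigr)X+q(A').
\]
Substituting in \eqref{E:Q}, we get
\[
Q_\xi\ge\eps_{\xi_0}-\eps_\xi+(1+\eta)X+q(A').
\]
Use the outer partition, and let $\eps^0_k$ and $\eps_k$ be the parts of $\eps_{\xi_0}$ and $\eps_\xi$ that come from $\Gamma_k$. By Lemmas \ref{L:blocks} and \ref{L:average},
\[
Q_\xi\ge\sum_k\bigl(\eps_k^0-\eps_k+(1+\eta)B_k-c_{n_k}B_k^2\bigr).
\]
Again we show that each term is non-negative, dropping the index $k$. Recall that $B=r+s+2g-2$. If $B=0$, then $r=s=1$ and the term is zero. This settles $p=2$, so let $p\ge3$ and $B\ge1$.

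Suppose that $s\le B$. Then $\eps\le B$. Also $c_nB\le c_p\,p\le\eta$, by \eqref{E:monotone} and \eqref{E:eta}. So the term is non-negative.

Suppose that $s>B$. Then $r=1$, $g=0$ and $s=B+1$. Thus $\Gamma$ contains a single cycle over $\xi_0$, of length $n\ge s\ge2$. It follows that $n=m$, $\eps^0=1/m$ and $B\le m-1$. By \eqref{E:cycles}, we have $\eps\le B+1/(m-B)$. The term is therefore at least
\[
\Bigl(\frac{B^2}{m(m-1)}-\frac B{m(m-B)}\Bigr)+B\Bigl(\eta-\frac{\tau B}m\Bigr).
\]
The first bracket is non-negative because $B(m-B)\ge m-1$, and the second is non-negative by \eqref{E:eta}.
\end{proof}

\subsection{Singularities of type $D$}
Here the deformations are classified, so we can argue by induction, in the spirit of \cite{CML,Fe}.

\begin{proof}[Proof of Theorem \ref{T:inequality}(2) for $f=D_n$]
Take $f$ weighted homogeneous of degree $d$, with weights $(l,m)$. Its miniversal deformation is spanned by monomials $M_j$ of weights $d-d_j$, with all $d_j>0$. So we may assume that $F=f+\sum\phi_j(t)M_j$. After base change, $k=\min_j(\ord_t\phi_j)/d_j$ is a positive integer.

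Blow up with weights $(kl,km,1)$. The exceptional curve is attached nodally, and it is the completion of a fiber of the miniversal deformation over a nonzero point. Its singularities are therefore of types $A_i$ and $D_i$ with $i<n$ (see \cite[\S2]{CML}). Let $F_1,F_2,\dots$ be their induced smoothings. The discriminant is homogeneous of degree $d\mu$, so $\Delta(F)=kd\mu+\sum\Delta(F_i)$. Computing as in Example \ref{E:characters} and Lemma \ref{L:localization}, we find
\[
\kappa(F)=k\chi_\kappa+\sum\kappa(F_i)-L,\qquad\delta(F)=k\chi_\delta+\sum\delta(F_i)+L
\]
for some $L\ge0$.

By induction and the toric case, it remains to check that the non-nodal singularities $A_i$ and $D_i$ with $i<n$ have $\alpha$-value at least $\alpha(D_n)$. By \cite[Table 1]{AFS},
\[
\alpha(D_{2j})=\alpha(D_{2j+1})=\frac{3j+4}{8j+2}<\frac{3j^2+8j-2}{8j^2+4j-1}=\alpha(A_{2j}).
\]
The left side decreases with $j$, and $\alpha(A_i)=\aloc(A_i)$ is non-increasing in $i$ by Corollary \ref{C:criterion}. This completes the proof.
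\end{proof}

\section{Connections to varieties of stable limits}\label{S:slopes}

The second method of \cite{AFS} looks for the value of $\alpha$ at which the stable limits of a singularity become covered by $(K+\alpha\delta)$-negative curves. The slope $\chi_\delta/\chi_\lambda$ is realized there by explicit families, which leaves open whether other families have larger slope. Upper bounds of this kind are known for hyperelliptic and trigonal curves \cite{CH,St}. We now prove one for all the singularities of the Main Theorem.

Let $f$ be a weighted homogeneous singularity of toric type or of type $D_n$, with $r$ branches. Let $V$ be the affine space of polynomials obtained from $f$ by adding terms of lower weight. Each of these defines an affine curve, which we complete by $r$ smooth marked points, one for each branch of $f$. Let $\cT_f\subset\cM_{h,r}$ be the locus of smooth pointed curves so obtained. For $f=x^p-y^q$, these are the tails constructed by Hassett \cite{Ha}.

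\begin{thm}\label{T:slopes}
Let $B\to\Mg{h,r}$ be a complete irreducible curve whose general point maps to $\cT_f$, and let $\psi=\psi_1+\dots+\psi_r$. Then
\[
(\delta-\psi)\cdot B\le\frac{\chi_\delta}{\chi_\lambda}\,\lambda\cdot B .
\]
A general point of $\cT_f$ lies on such a curve with $\lambda\cdot B>0$ for which equality holds. Hence the closure of the locus obtained by attaching $\cT_f$ to a fixed curve is covered by $(K+\alpha\delta)$-negative curves if and only if $\alpha<\alpha(f)$.
\end{thm}

\begin{proof}
Attach a fixed smooth curve of genus at least two at the marked points. This gives a morphism $[V/\GG_m]\to\cU_g$, where $\GG_m$ acts on $V$ with positive weights and fixed point $f$. A line bundle on $[V/\GG_m]$ is determined by its character at $f$ (compare \cite[\S5]{AFS}). So $D_{\alpha(f)}$ pulls back to a trivial $\QQ$-line bundle.

The fiber over $f$ is $\alpha(f)$-minimal by the Main Theorem. This condition is open, and $f$ lies in the closure of every orbit. Hence every fiber over $V$ is $\alpha(f)$-minimal.

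After replacing $B$ by a smooth finite cover, we may assume that the given family agrees generically with one induced by a map from $B$ to the weighted projective stack $\mathcal P=[(V\smallsetminus\{f\})/\GG_m]$. The degree of $D_{\alpha(f)}$ on the induced family is zero. Passing to the stable family adds the numbers $\ord_{\alpha(f)}$ at finitely many points, and these are non-negative by Lemma \ref{L:basic}(1). Thus
\[
13\,\lambda\cdot B-\bigl(2-\alpha(f)\bigr)(\delta-\psi)\cdot B\ge0,
\]
which is the claimed inequality.

The space $V$ is stable under adding constants and linear forms. A general member of $V$ is therefore a Morse function, and all its level sets are nodal. Since a polynomial has finitely many critical values, the non-nodal curves have codimension at least two in $V$. A general complete intersection curve in $\mathcal P$ avoids them. It gives equality, and $\lambda$ has positive degree on it because $\chi_\lambda>0$. The last assertion follows, since $\lambda$ is nef.
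\end{proof}

\end{document}
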